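\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\res}{\operatorname{res}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\w}{\wedge}

\begin{document}

\title[Sums of residues without resolution]{Sums of residues on algebraic surfaces without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in every characteristic, of the three residue formulas for rational $2$-forms on which Couvreur based his differential codes on surfaces. The formula at a point is deduced from the formula along a curve by multiplying the form by a single rational function. The proof uses no blowup, no Weierstrass preparation and no trace map. It includes the construction of residues and their invariance under changes of coordinates.
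\end{abstract}

\maketitle

\section*{Introduction}

This note has two parts. Part 1 constructs residues on a surface and proves the summation formulas which form the main result of Couvreur's paper \cite{Cou}. Part 2 draws their consequence for codes. A reader who already knows the definition of the residues may start with section \ref{sums}, which contains the new argument.

\subsection*{About residues}
Let $\omega$ be a rational $2$-form on a smooth projective surface over an algebraically closed field. It has a residue $\res^2_{C,P}(\omega)$ at each point $P$ of each irreducible curve $C$. The first two formulas of \cite{Cou} are
$$
\sum_{P\in C}\res^2_{C,P}(\omega)=0\quad (C\ \text{fixed}),\qquad
\sum_{C\ni P}\res^2_{C,P}(\omega)=0\quad (P\ \text{fixed}).
$$
The third one follows from them, and concerns the sum of the residues over the intersection of two divisors. The first two are Parshin's reciprocity laws \cite{Par}, which were extended to all dimensions by Beilinson \cite{Bei} and Lomadze \cite{Lom}; see also \cite{Yek}. The third is closely related to Lipman's residue theorem \cite[Prop.~12.2]{Lip}.

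The difficulty lies in the second formula, because the polar curve of $\omega$ may be arbitrarily singular at $P$. The usual algebraic method works in the completed local ring, with partial fractions, finite projections and the compatibility of residues with traces. Morrow \cite{Mor} gives a detailed version for arithmetic surfaces. Couvreur resolves the polar curve and applies the first formula to the exceptional curves. Over the complex numbers, Mazin \cite{Maz} uses Whitney stratifications.

Here the singularity is never examined. By the first formula, the sum of \emph{all} the residues of a form is zero, and a normal crossing of the polar curve visibly contributes nothing to this sum. We multiply $\omega$ by a function which is close to $1$ at $P$, close to $0$ at the other singular points of the polar curve, and has its poles on a general hyperplane section. Only the contribution of $P$ is left, so it is zero. We also define residues directly on the branches of a curve, so that the first formula needs no separate treatment of singular or ramified points. Besides elementary commutative algebra, the only result we quote is the residue theorem on a curve.

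Several ingredients are borrowed. The reduction of the second formula to the first one and to the normal crossing case is the plan of \cite{Cou}, where it is carried out by blowups. The coefficient fields of section \ref{residues} are also used there. The computation of section \ref{laurent} goes back to Jacobi (see \cite{Ges,Xin}), and is combined with the lifting to characteristic zero familiar from \cite[Ch.~II]{Ser}. Isolating one term of a global sum by approximation is a classical device. In a related spirit, Grant, Massman and Srimathy \cite[\S2.1]{GMS} compare local residues by applying Lipman's global theorem on a surface and on a blowup of it. What we believe to be new is the use of approximation to remove the analysis of singularities from the second formula.

\subsection*{About algebraic-geometric codes}
The third formula implies that a differential code on a surface is orthogonal to the corresponding functional code \cite[Thm.~9.1]{Cou}. We recall this deduction for completeness. Differential codes in higher dimension are studied in \cite{GMS}.

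\subsection*{Contents}
Section \ref{laurent} treats changes of variables in Laurent series, and section \ref{residues} defines residues. These two sections recover the invariance theorem \cite[Thm.~3.6]{Cou} over an arbitrary field. Section \ref{sums} proves the three formulas \cite[Thms.~6.1, 6.3, 6.8]{Cou}. Section \ref{codes} deals with codes.

\part{Residues and their sums}

\section*{Notations}
For a field $k$, put $R:=k((x))[[y]]$ and $F:=k((x))((y))$. The class of $a\in R$ modulo $y$ is $\bar a\in k((x))$. The coefficient of $x^{-1}y^{-1}$ in $h\in F$ is written $[h]$. Subscripts $x$ and $y$ stand for partial derivatives, and $\Jac(A,B):=A_xB_y-A_yB_x$.

\section{Changes of variables in Laurent series}\label{laurent}

\subsection*{Context}
The field $k$ is arbitrary. A sequence in $R$ is said to converge if, for each $j$, its coefficients of $y^j$ converge $x$-adically. This makes $R$ a complete topological ring. For fixed $h\in F$, the map $r\mapsto[rh]$ from $R$ to the discrete field $k$ is continuous.

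\begin{lem}\label{small}
If $a\in R$ and $\bar a\in xk[[x]]$, then $a^N$ tends to $0$. In particular, for each $h\in F$ we have $[a^Nh]=0$ for all large $N$.
\end{lem}

\begin{proof}
Write $a=\sum a_i(x)y^i$. Fix $j$, and choose $c\geq0$ such that $a_1,\dots,a_j$ have order at least $-c$. The coefficient of $y^j$ in $a^N$ is a sum of products of $N$ factors among $a_0,\dots,a_j$, at most $j$ of which have nonzero index. Its order is therefore at least $N-j-jc$.
\end{proof}

A \emph{change of variables} is a pair $(f,g)$ with $f\in R$, $\ord_x\bar f=1$ and $g\in yR^\times$. Then $f$ is a unit of $R$, and by lemma \ref{small} the series $\phi(f)$ converges for every $\phi\in k((x))$. For $h=\sum h_j(x)y^j\in F$, the series $h(f,g):=\sum h_j(f)g^j$ converges $y$-adically. The substitution $h\mapsto h(f,g)$ is a $k$-algebra endomorphism of $F$. It preserves $R$ and acts modulo $y$ by $x\mapsto\bar f$.

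\begin{thm}[Invariance]\label{jacobi}
Let $(f,g)$ be a change of variables and $J:=\Jac(f,g)$. Then $[h(f,g)J]=[h]$ for all $h\in F$.
\end{thm}

\begin{proof}
Since $J\in R$, the part of $h$ lying in $R$ contributes to neither side. Finitely many powers of $y$ remain, so by continuity we may assume $h=x^iy^j$. If $i=j=-1$, then
$$
\frac{J}{fg}=\frac{f_x}{f}\frac{g_y}{g}-\frac{f_y}{f}\frac{g_x}{g}\equiv\frac{\bar f'}{\bar f}\,\frac1y \pmod R,
$$
and the coefficient of $x^{-1}$ in $\bar f'/\bar f$ is $1$.

Otherwise we must show that $c:=[f^ig^jJ]$ is zero. Every Jacobian satisfies $[\Jac(A,B)]=0$, because $\Jac(A,B)=(AB_y)_x-(AB_x)_y$. Since
$$
\Jac(f^{i+1}g^j,g)=(i+1)f^ig^jJ,\qquad \Jac(f,f^ig^{j+1})=(j+1)f^ig^jJ,
$$
a nonzero integer annihilates $c$. Now replace the nonzero coefficients of $f$ and $g$ by independent indeterminates, and let $\Lambda$ be the ring of Laurent polynomials over $\mathbf Z$ in these indeterminates. The new series are invertible in $\Lambda((x))((y))$, since their leading coefficients are units. The same computation thus applies to them. As $\Lambda$ is torsion-free, the analogue of $c$ in $\Lambda$ is zero. Specializing $\Lambda\to k$ gives $c=0$.
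\end{proof}

\section{Residues along a branch}\label{residues}

\subsection*{Context}
The field $k$ is still arbitrary. We fix a smooth geometrically integral surface $S$ over $k$ and an irreducible, geometrically reduced curve $C$ on $S$. Put $K:=k(S)$, $L:=k(C)$ and $\cO:=\cO_{S,C}$. The image of $a\in\cO$ in $L$ is $\bar a$. A \emph{branch} of $C$ is a place $\fp$ of $L/k$ with residue field $k$, for instance a smooth rational point of $C$.

\begin{defn}
A \emph{chart} at $(C,\fp)$ is a $k$-embedding $e:K\to F$ such that $\ord_y\circ\, e=\val_C$, and such that the induced embedding $\bar e:L\to k((x))$ satisfies $\ord_x\circ\,\bar e=\val_\fp$.
\end{defn}

The maps $a\mapsto e(a)_x$ and $a\mapsto e(a)_y$ are $k$-derivations. Hence a chart also defines a map on rational $2$-forms, by
$$
e(h\,da\w db):=e(h)\Jac(e(a),e(b)).
$$

Charts are constructed as follows. Choose $u,v\in\cO$ such that $\bar u$ is a uniformizer at $\fp$ and $v$ is a uniformizer of $\cO$. Then $d\bar u\neq0$, so $L/k(\bar u)$ is finite and separable. By Hensel's lemma, a primitive element of this extension lifts to a root $z\in\widehat\cO$ of its minimal polynomial, viewed over $k(u)\subset\cO$. The field $k(u)[z]$ maps isomorphically onto $L$. Identifying these two fields, we get
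\begin{equation}\label{cohen}
\widehat\cO=L[[v]],\qquad K\subset L((v)),\qquad u=\bar u\in L .
\end{equation}
Expand the elements of $L$ at $\fp$ in powers of $x=\bar u$, and send $v$ to $y$. This gives a chart $e_{u,v}$. It sends $du\w dv$ to $1$, so every rational $2$-form can be written $h\,du\w dv$ with $h\in K$.

\begin{prop}\label{indep}
For $\omega\in\Omega^2_{K/k}$, the coefficient $[e(\omega)]$ is the same for all charts $e$ at $(C,\fp)$.
\end{prop}

\begin{proof}
Fix $u,v$ as above. For any chart $e$, the pair $(f,g):=(e(u),e(v))$ is a change of variables. Let $\sigma$ be the associated substitution. We claim that $e=\sigma\circ e_{u,v}$.

Both sides extend to local homomorphisms $\widehat\cO\to R$, and they agree on $k(u)$ and on $v$. They also agree modulo $y$, since both induce on $L$ the map $\sum c_i\bar u^i\mapsto\sum c_i\bar f^{\,i}$. The two images of $z$ are thus roots of one polynomial which lift the same simple root modulo $y$, so they are equal. By \eqref{cohen}, the claim follows.

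Writing $\omega=h\,du\w dv$, theorem \ref{jacobi} now gives
$$
[e(\omega)]=[\sigma(e_{u,v}(h))\Jac(f,g)]=[e_{u,v}(h)]=[e_{u,v}(\omega)].\qedhere
$$
\end{proof}

\begin{defn}
The residue $\res^2_{C,\fp}(\omega)\in k$ is this common value. If $k$ is algebraically closed and $P\in S$, then $\res^2_{C,P}(\omega)$ is the sum of $\res^2_{C,\fp}(\omega)$ over the finitely many branches of $C$ centered at $P$. The sum is empty if $P\notin C$.
\end{defn}

Residues are $k$-linear in $\omega$. They vanish if $C$ is not a pole of $\omega$, because then $e(\omega)\in R$.

\begin{rem}
These are the residues of \cite{Cou}. At a smooth point of $C$, the number $[e_{u,v}(h)]$ is that of \cite[Def.~3.1]{Cou}. At a singular point $P$, \cite[Def.~5.2]{Cou} adds up the residues at the points above $P$ of a strict transform of $C$ which is smooth there. These points are the branches centered at $P$, and blowing up points does not change $\cO$.
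\end{rem}

\section{The three residue formulas}\label{sums}

\subsection*{Context}
From now on $k$ is algebraically closed, $S$ is also projective, and $\omega$ is any rational $2$-form on $S$. We use the residue theorem on curves \cite[Ch.~II, Prop.~6]{Ser}: \emph{the residues of a rational $1$-form on a smooth projective curve over $k$ are almost all zero, and their sum is zero.}

\begin{thm}[First residue formula]\label{RF1}
Let $C$ be an irreducible curve on $S$. The residues $\res^2_{C,P}(\omega)$ vanish for almost all $P$, and
$$
\sum_{P\in C}\res^2_{C,P}(\omega)=0 .
$$
\end{thm}

\begin{proof}
Fix one identification \eqref{cohen}, and write $\omega=h\,du\w dv$ with $h=\sum h_jv^j$ and $h_j\in L$. Let $\fp$ be any branch of $C$. Expanding the elements of $L$ in a uniformizer $x$ at $\fp$ and sending $v$ to $y$ gives a chart $e$ at $(C,\fp)$. In this chart $e(\omega)=\frac{d\bar u}{dx}\sum h_jy^j$, so that
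$$
\res^2_{C,\fp}(\omega)=\res_\fp(h_{-1}\,d\bar u).
$$
The form $h_{-1}\,d\bar u$ does not depend on $\fp$. Apply the residue theorem to it on the normalization of $C$.
\end{proof}

For $Q\in S$, put
$$
\lambda_Q(\omega):=\sum_{C\ni Q}\res^2_{C,Q}(\omega),
$$
where $C$ runs over the irreducible curves through $Q$. Only the poles of $\omega$ contribute. Adding up theorem \ref{RF1} over these finitely many curves, we obtain, for every $\omega$,
\begin{equation}\label{total}
\sum_{Q\in S}\lambda_Q(\omega)=0 .
\end{equation}
We need two local properties of $\lambda_Q$.

\begin{lem}\label{nc}
If there are local parameters $u,v$ at $Q$ such that the poles of $\omega$ near $Q$ are contained in $\{uv=0\}$, then $\lambda_Q(\omega)=0$.
\end{lem}

\begin{proof}
We have $\omega=h\,du\w dv$ with $h\in\cO_{S,Q}[1/uv]$. Taylor expansion gives $h=\sum h_{i,j}u^iv^j$ in $k[[u,v]][1/uv]$. Taylor expansion followed by $(u,v)\mapsto(x,y)$ is a chart along $\{v=0\}$ at $Q$, and it gives the residue $h_{-1,-1}$. With $(u,v)\mapsto(y,x)$ instead, we get a chart along $\{u=0\}$. It sends $du\w dv$ to $-1$, and so gives the residue $-h_{-1,-1}$.
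\end{proof}

\begin{lem}\label{cont}
Let $a\in\cO_{S,Q}$ vanish at $Q$. If $N$ is large enough, then $\lambda_Q(b\omega)=0$ for all $b\in a^Nk[a]$.
\end{lem}

\begin{proof}
The poles of $b\omega$ through $Q$ are among those of $\omega$, and these have finitely many branches centered at $Q$. In a chart $e$ at such a branch, $e(a)$ lies in $R$ and its class modulo $y$ lies in $xk[[x]]$. By lemma \ref{small}, $[e(a)^Me(\omega)]=0$ for all large $M$. We conclude by linearity.
\end{proof}

\begin{thm}[Second residue formula]\label{RF2}
For every $P\in S$,
$$
\sum_{C\ni P}\res^2_{C,P}(\omega)=0 .
$$
\end{thm}

\begin{proof}
Let $Z$ be the reduced union of the poles of $\omega$, and let $T$ be the finite set of singular points of $Z$ other than $P$. Embed $S$ in $\mathbf P^n$. A general hyperplane section $H$ of $S$ misses $T\cup\{P\}$, is smooth, and meets $Z$ transversally. This is Bertini's dimension count: the hyperplanes to be avoided are those which contain a point of $T\cup\{P\}$, a tangent plane of $S$, or the tangent line at a smooth point of $Z$, and each of these families has dimension at most $n-1$.

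Since $S\smallsetminus H$ is affine, it carries a regular function $a$ with $a(P)=0$ and $a=1$ on $T$. Put
$$
g:=(1-a^N)^N .
$$
Then $g-1\in a^Nk[a]$ and $g\in(1-a)^Nk[1-a]$. For $N$ large, lemma \ref{cont} therefore gives
$$
\lambda_P(g\omega)=\lambda_P(\omega),\qquad \lambda_Q(g\omega)=0\quad(Q\in T).
$$
The poles of $g\omega$ are contained in $Z\cup H$. Outside $T\cup\{P\}$, the only singular points of this curve are transversal intersections of $Z$ and $H$. So $\lambda_Q(g\omega)=0$ for all $Q\notin T\cup\{P\}$, by lemma \ref{nc}. Equation \eqref{total} for the form $g\omega$ now reads $\lambda_P(\omega)=0$.
\end{proof}

\begin{rem}
The same proof works on a normal projective surface, even when $P$ is a singular point of $S$. Indeed, section \ref{residues}, theorem \ref{RF1} and lemma \ref{cont} use smoothness only at the generic points of curves. It suffices to add to $T$ the singular points of $S$ other than $P$.
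\end{rem}

For a divisor $D$, let $\res^2_{D,P}$ be the sum of the maps $\res^2_{C,P}$ over the irreducible components $C$ of $\supp D$. Let $\Omega^2(D)$ be the space consisting of $0$ and the rational $2$-forms $\omega$ with $(\omega)\geq D$.

\begin{thm}[Third residue formula]\label{RF3}
Let $D_a,D_b$ be divisors, not necessarily effective, such that $I:=\supp D_a\cap\supp D_b$ is finite. For every $\omega\in\Omega^2(-D_a-D_b)$,
$$
\sum_{P\in I}\res^2_{D_a,P}(\omega)=\sum_{P\in S}\res^2_{D_a,P}(\omega)=0 .
$$
\end{thm}

\begin{proof}
Each pole of $\omega$ is a component of exactly one of the two supports. By theorem \ref{RF2}, $\res^2_{D_a,P}(\omega)=-\res^2_{D_b,P}(\omega)$ for all $P$. If $P\notin I$, one of the two sides is an empty sum, so both vanish. This proves the first equality. The second is theorem \ref{RF1}, summed over the components of $\supp D_a$.
\end{proof}

\part{Consequence for codes}

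\section{Orthogonality}\label{codes}

\subsection*{Context}
Let $S$ be a smooth geometrically integral projective surface over $\F_q$. Let $\Delta=P_1+\dots+P_n$ be a sum of distinct rational points, and $G$ a divisor over $\F_q$ whose support avoids them. Let $D_a,D_b$ be divisors over $\F_q$ without common component, and put $D:=D_a+D_b$. Residues are computed over $\overline{\F}_q$. By proposition \ref{indep} they are compatible with Galois conjugation, so $\res^2_{D_a,P_i}$ takes values in $\F_q$ on forms defined over $\F_q$.

The functional code $C_L(\Delta,G)$ consists of the words $(f(P_i))_i$ for $f$ in the Riemann--Roch space $L(G)$. The differential code $C_\Omega(\Delta,D_a,D_b,G)$ consists of the words $(\res^2_{D_a,P_i}(\omega))_i$ for $\omega\in\Omega^2(G-D)$. Here $f$ and $\omega$ are defined over $\F_q$.

For a geometric point $P$, consider $\res^2_{D_a,P}$ on the forms satisfying $(\omega)\geq-D$ near $P$. The pair $(D_a,D_b)$ is \emph{$\Delta$-convenient} \cite[Def.~8.3]{Cou} if this map is nonzero exactly when $P$ is one of the $P_i$, and satisfies $\res^2_{D_a,P}(f\omega)=f(P)\res^2_{D_a,P}(\omega)$ for all $f$ regular at $P$.

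\begin{thm}
If $(D_a,D_b)$ is $\Delta$-convenient, then
$$
C_\Omega(\Delta,D_a,D_b,G)\subseteq C_L(\Delta,G)^\perp .
$$
\end{thm}

\begin{proof}
Let $f\in L(G)$ and $\omega\in\Omega^2(G-D)$. Then $f\omega\in\Omega^2(-D)$. Near each $P_i$, the function $f$ is regular and $(\omega)\geq-D$. By $\Delta$-convenience and theorem \ref{RF3},
$$
\sum_{i=1}^n f(P_i)\res^2_{D_a,P_i}(\omega)=\sum_{P\in S(\overline{\F}_q)}\res^2_{D_a,P}(f\omega)=0 .\qedhere
$$
\end{proof}

\end{document}
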